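\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\dint{\mathrm{d}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\bfseries Weighted versus typical faces in random\\ great hypersphere tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For the tessellation of the $d$-dimensional sphere by $n\geq d+2$ independent uniform great hyperspheres, it is shown that the weighted typical $k$-face has strictly more $\ell$-faces on average than the typical $k$-face, for all $k\geq2$ and $\ell<k$. This settles a question left open by Kabluchko and Th\"ale. The best constant in the reverse inequality is also determined. The main tool is an exact formula for expected $f$-vectors which requires only a point symmetry instead of isotropy, and which yields the optimal lower bound under that hypothesis. For general directional distributions the inequality is disproved. In high dimensions, $n=2d$ is identified as the threshold beyond which it can fail for cells by a non-negligible factor.
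\end{abstract}

\section{Introduction}

A face of a random tessellation can be sampled in two natural ways. Giving all faces of a fixed dimension the same chance leads to the typical face, and sampling in proportion to volume leads to the weighted typical face. The second has the larger volume on average, and one expects it to have more vertices, edges and facets as well. For the tessellation of $\SS^d$ by $n$ independent great hyperspheres, the typical cell goes back to Cover and Efron \cite{CE}, and both kinds of cells were studied by Hug and Schneider \cite{HS}. Kabluchko and Th\"ale \cite{KT} introduced the typical $k$-face $Z_{n,d}^{(k)}$ and the weighted typical $k$-face $W_{n,d}^{(k)}$. In \cite[Theorems 5.1 and 5.2]{KT} they computed both expected $f$-vectors, the weighted one in the isotropic case. Numerical values led them to the inequality
\begin{equation}\label{eq:question}
\bE f_\ell(W_{n,d}^{(k)})>\bE f_\ell(Z_{n,d}^{(k)}),\qquad n\geq d+2.
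\end{equation}
They left it open, and proved a version for $\ell=0$ with an additional factor smaller than one on the right-hand side \cite[Proposition 5.3]{KT}.

We prove \eqref{eq:question} for all $2\leq k\leq d$ and $0\leq\ell<k$. (For $k=1$ both faces are arcs and equality holds.) We also show that the quotient of the two sides stays strictly below its limit as $n\to\infty$, which gives the optimal reverse inequality (Theorem \ref{thm:main}). Inequality \eqref{eq:question} remains true if faces are weighted by the content of their $r$-skeleton for any $r$ (Theorem \ref{thm:weights}). These lower bounds come from a new formula for the expected $f$-vector of the cell containing a given point (Corollary \ref{cor:mixture}). It holds whenever the directional distribution is symmetric about that point, and it represents this $f$-vector as a mixture of the expected $f$-vectors of the typical cell and of random centrally symmetric polytopes. From it we obtain the exact infimum of each expected face number over all such distributions (Theorem \ref{thm:symmetric}).

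In Euclidean space the vertex inequality holds, in non-strict form, for every stationary Poisson hyperplane tessellation \cite[Theorem 2]{Sch09}. One may therefore hope to drop isotropy in \eqref{eq:question}. We show that this is impossible already for cells. On $\SS^2$ there are counterexamples for every $n\geq4$. In any dimension, the infimum of $\bE f_\ell(W_{n,d}^{(d)})$ over all directional distributions converges to the face number of a simplex, whereas $\bE f_\ell(Z_{n,d}^{(d)})$ converges to that of a cube (Theorem \ref{thm:fixed}). For large $d$, the inequality can fail by a factor exponential in $d-\ell$ as soon as $n\geq(2+\varepsilon)d$, and the constant $2$ is sharp (Theorem \ref{thm:threshold}).

The formula of \cite[Theorem 5.1]{KT} builds on work on random convex hulls in half-spheres \cite{BHRS,K20,KMTT}. Related mean values for Poisson hyperplanes in spaces of constant curvature were recently obtained in \cite{GKT}. The idea of applying a lower bound for centrally symmetric polytopes to a random polytope is due to Reisner \cite{Rei}, who used the theorem of B\'ar\'any and Lov\'asz \cite{BL} to bound the volume product of zonoids. We use Stanley's extension \cite{Sta} of that theorem. A Poisson precursor of our formula, relating the facets of a convex hull to those of a symmetric convex hull, appears in \cite[Section 2.4.5]{KMTT}. The estimate below the threshold $n=2d$ is a reformulation of results of Wagner and Welzl \cite{WW} and Leroux \cite{Ler}. The construction above the threshold is the new part.

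\medskip

Section \ref{sec:prelim} fixes the notation and states what we need from \cite{KT}. The symmetrization formula and the optimal lower bound are proved in Section \ref{sec:sym}. Section \ref{sec:iso} contains the results for isotropic tessellations, and Section \ref{sec:general} treats general directional distributions.

\section{Great hypersphere tessellations and their faces}\label{sec:prelim}

\subsection{Preliminaries}

\paragraph{Typical and weighted typical faces.} A \textit{directional distribution} $\kappa$ is the law of $u^\perp\cap\SS^d$, where the random vector $u\in\RR^{d+1}$ lies in each fixed linear hyperplane with probability zero. Thus $\kappa$ is always assumed to be non-degenerate. In the \textit{isotropic} case $u$ is uniform on $\SS^d$. Independent great hyperspheres $S_1,\ldots,S_n$ with law $\kappa$ generate a tessellation $T_{n,d}$, which almost surely has
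\begin{equation}\label{eq:C}
C(n,d)=2\sum_{r=0}^d\binom{n-1}{r}=2\sum_{m\leq d,\ m\equiv d}\binom nm
\end{equation}
cells. Throughout, $\equiv$ means congruence modulo $2$. The face $Z_{n,d}^{(k)}$ is drawn uniformly from the $k$-faces of $T_{n,d}$, and $W_{n,d}^{(k)}$ is drawn with probability proportional to the Hausdorff measure $\cH^k$. The upper index is omitted if $k=d$. We write $f_\ell(P)$ for the number of $\ell$-dimensional faces of a spherical or Euclidean polyhedron $P$.

\paragraph{Cells and convex hulls.} Write the points of $\RR^{d+1}$ as $(y,t)$ with $y\in\RR^d$, and let $e=(0,1)$ be the north pole. For $x_1,\ldots,x_n\in\RR^d$ put
$$
K(x_1,\ldots,x_n)=\{(y,t)\in\SS^d:\langle x_i,y\rangle\leq t\text{ for all }i\}.
$$
This is the cell containing $e$ in the tessellation generated by the hyperplanes $(-x_i,1)^\perp$. If the $x_i$ affinely span $\RR^d$, then polarity gives
\begin{equation}\label{eq:polar}
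f_{d-j}(K(x_1,\ldots,x_n))=f_{j-1}(\conv\{x_1,\ldots,x_n\}),\qquad 1\leq j\leq d.
\end{equation}
Let $\cM_d$ be the set of probability measures on $\RR^d$ that vanish on all affine hyperplanes. For $\mu\in\cM_d$ we put $K_n^\mu=K(X_1,\ldots,X_n)$, where the $X_i$ are independent with law $\mu$. The map $x\mapsto(-x,1)^\perp\cap\SS^d$ identifies $\cM_d$ with the set of directional distributions, and $K_n^\mu$ is then the cell of $T_{n,d}$ containing $e$. We call $\mu$ \textit{symmetric} if it is invariant under $x\mapsto-x$. Equivalently, $\kappa$ is invariant under the point reflection of $\SS^d$ at $e$. In the isotropic case $\mu$ is symmetric, and $W_{n,d}$ has the law of $K_n^\mu$ up to a rotation.

\subsection{The expected $f$-vectors}

In the isotropic case, \cite[Corollaries 3.2 and 3.4]{KT} state that
\begin{equation}\label{eq:reduction}
\bE h(W_{n,d}^{(k)})=\bE h(W_{n-d+k,k}),\qquad \bE h(Z_{n,d}^{(k)})=\bE h(Z_{n-d+k,k})
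\end{equation}
for every rotation invariant measurable $h\geq0$. It therefore suffices to deal with cells. Let $n\geq d+1$ and $1\leq j\leq d$. For every $\kappa$, by \cite{CE} or \cite[Theorem 5.2]{KT},
\begin{equation}\label{eq:CE}
\bE f_{d-j}(Z_{n,d})=2^j\binom nj\frac{C(n-j,d-j)}{C(n,d)}.
\end{equation}
To rewrite this, let $M$ be a random variable with
$$
\bP(M=m)=2^{1-n}\binom nm,\qquad 0\leq m\leq n,\quad m\equiv d,
$$
and put $p_{n,d}=\bP(M\leq d)=2^{-n}C(n,d)$. From $\binom nm\binom mj=\binom nj\binom{n-j}{m-j}$ and \eqref{eq:C} we see that \eqref{eq:CE} is equivalent to
\begin{equation}\label{eq:ZM}
\bE f_{d-j}(Z_{n,d})=2^j\,\bE\Big[\binom Mj\,\Big|\,M\leq d\Big].
\end{equation}

The formula for the weighted cell involves two arrays from \cite{K20}. The numbers $A[m,j]$, for integers $m\geq0$ and $j$, are determined by the expansions at infinity
$$
\sum_jA[0,j]x^j=1+\tanh\frac{\pi}{2x},\qquad\sum_jA[1,j]x^j=1+\coth\frac{\pi}{2x}
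$$
and by the recurrence
\begin{equation}\label{eq:recA}
A[m+2,j]=A[m,j]+(m+1)^2A[m,j-2].
\end{equation}
In particular, $A[m,0]=1$, $A[1,1]=2/\pi$, $A[1,-1]=\pi/6$, and $A[m,j]=0$ for $j>m$. The second array is given by $B\{n,0\}=\pi^n/n!$ and
$$
B\{n,m\}=\frac{1}{(m-1)!\,(n-m)!}\int_0^\pi(\sin x)^{m-1}x^{n-m}\,\dint x,\qquad1\leq m\leq n.
$$
It satisfies
\begin{equation}\label{eq:recB}
B\{n,m-2\}-B\{n,m\}=(m-1)^2B\{n+2,m\},\qquad 2\leq m\leq n,
\end{equation}
see \cite{K20}. In view of \eqref{eq:recA}, \cite[Theorem 5.1]{KT} says that in the isotropic case
\begin{equation}\label{eq:KT}
\bE f_{d-j}(W_{n,d})=\frac{n!\,\pi^{j-n}}{j!}\sum_{j\leq m\leq d,\ m\equiv d}B\{n,m\}\big(A[m,j]-A[m-2,j]\big),
\end{equation}
where $A[-1,1]=0$.

\section{Cells of point-symmetric tessellations}\label{sec:sym}

\subsection{A symmetrization formula}

We begin with a deterministic identity. Only the value $\tau=1$ of its parameter is needed for isotropic tessellations. Small values will produce the counterexamples in Section \ref{sec:general}.

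\begin{theorem}\label{thm:identity}
Let $d\geq1$, $n\geq d+1$, $\tau>0$ and $x_1,\ldots,x_n\in\RR^d$, and write $x_i^+=x_i$, $x_i^-=-\tau x_i$. Suppose that, for each $\sigma\in\{+,-\}^n$, any $d+1$ of the points $0,x_1^{\sigma_1},\ldots,x_n^{\sigma_n}$ are affinely independent. Put $K_\sigma=K(x_1^{\sigma_1},\ldots,x_n^{\sigma_n})$ and
$$
Q_I=\{y\in\RR^d:-1/\tau\leq\langle x_i,y\rangle\leq1\text{ for all }i\in I\},\qquad I\subseteq\{1,\ldots,n\}.
$$
Then, for $1\leq j\leq d$,
$$
\sum_{\sigma\in\{+,-\}^n}f_{d-j}(K_\sigma)=2\sum_{I:\,|I|\equiv d}f_{d-j}(Q_I).
$$
\end{theorem}
\begin{proof}
The linear forms $\lambda_i^\pm(y,t)=t-\langle x_i^\pm,y\rangle$ satisfy
\begin{equation}\label{eq:pair}
\tau\lambda_i^++\lambda_i^-=(1+\tau)t.
\end{equation}
By assumption, any $d+1$ of the forms $t,\lambda_1^{\sigma_1},\ldots,\lambda_n^{\sigma_n}$ are linearly independent. Consequently,
\begin{itemize}
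\item[$(*)$] for each $\sigma$, those of the forms $t,\lambda_1^{\sigma_1},\ldots,\lambda_n^{\sigma_n}$ that vanish at a given point of $\SS^d$ are linearly independent.
\end{itemize}
By central projection we identify $Q_I$ with the part of $\SS^d$ where $t>0$ and $\lambda_i^+,\lambda_i^-\geq0$ for all $i\in I$. At a point with $t>0$, at most one of $\lambda_i^+,\lambda_i^-$ vanishes.

Fix a set $J$ of $j$ indices and signs $\sigma_i$, $i\in J$. Let $L$ be the $(d-j)$-dimensional great subsphere on which $\lambda_i^{\sigma_i}=0$ for all $i\in J$. By $(*)$, the $(d-j)$-faces of $K_\sigma$ are in bijection with the subspheres $L$ that meet $K_\sigma$ and whose signs agree with $\sigma$. Likewise, the $(d-j)$-faces of $Q_I$ are in bijection with the subspheres $L$ that meet $Q_I$ and have $J\subseteq I$. It thus suffices to prove, for each $L$, that
\begin{equation}\label{eq:local}
\#\{(\sigma_i)_{i\notin J}:L\cap K_\sigma\neq\varnothing\}=2\,\#\{I\supseteq J:|I|\equiv d,\ L\cap Q_I\neq\varnothing\}.
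\end{equation}

For a set $G$ of indices disjoint from $J$, let $R_G$ be the part of $L$ where $t\geq0$ and $\lambda_i^+,\lambda_i^-\geq0$ for all $i\in G$. Define $R_G^\circ$ in the same way with strict inequalities. By \eqref{eq:pair} we have $R_G^\circ\subseteq L\cap Q_{J\cup G}\subseteq R_G$.

We claim that $R_G\neq\varnothing$ implies $R_G^\circ\neq\varnothing$. A point of $R_G$ with $t>0$ can be moved into $R_G^\circ$ by $(*)$. At a point of $R_G$ with $t=0$, all $\lambda_i^+$ with $i\in G$ vanish by \eqref{eq:pair}. These forms, together with $t$ and the forms defining $L$, are then linearly independent. Hence the linear hull of $L$ contains a vector with $t=1$ and $\lambda_i^+=1$ for all $i\in G$. By \eqref{eq:pair} it also has $\lambda_i^-=1$ for all $i\in G$, which proves the claim.

Next, \eqref{eq:pair} shows that
$$
\one\{\lambda_i^+\geq0\}+\one\{\lambda_i^-\geq0\}=
\begin{cases}
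1+\one\{\lambda_i^+\geq0,\ \lambda_i^-\geq0\}&:t\geq0\\
1-\one\{\lambda_i^+<0,\ \lambda_i^-<0\}&:t<0.
\end{cases}
$$
Multiplying over $i\notin J$ and expanding, we obtain
\begin{equation}\label{eq:indicators}
\sum_{(\sigma_i)_{i\notin J}}\one_{L\cap K_\sigma}=\sum_G\big(\one_{R_G}+(-1)^{|G|}\one_{-R_G^\circ}\big).
\end{equation}
The forms $t$ and $\lambda_i^\pm$ decompose $L$ into relatively open spherical polytopes $F$, and all functions in \eqref{eq:indicators} are constant on each $F$. For a union $U$ of such pieces put $\chi(U)=\sum_{F\subseteq U}(-1)^{\dim F}$. If $U$ is non-empty, closed, convex and not a great subsphere, then it is a topological ball. In this case $\chi(U)=1$, and the value of $\chi$ on the relative interior of $U$ is $(-1)^{\dim U}$.

This applies to each non-empty $L\cap K_\sigma$, because $K_\sigma$ contains no antipodal pair. It also applies to each non-empty $R_G$, which by the claim has dimension $d-j$ and relative interior $R_G^\circ\subseteq\{t>0\}$. Applying $\chi$ to \eqref{eq:indicators}, we find that the left-hand side of \eqref{eq:local} equals
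$$
\sum_G\big(1+(-1)^{|G|+d-j}\big)\one\{L\cap Q_{J\cup G}\neq\varnothing\}.
$$
This is the right-hand side of \eqref{eq:local}.
\end{proof}

If $|I|\leq d$, then $Q_I$ is affinely equivalent to $[0,1]^{|I|}\times\RR^{d-|I|}$, so that
\begin{equation}\label{eq:small}
f_{d-j}(Q_I)=2^j\binom{|I|}{j},\qquad|I|\leq d.
\end{equation}
If $|I|\geq d$, then $Q_I$ is bounded. By $(*)$, at most $d$ of its defining inequalities are tight at any point, and hence it is a simple polytope.

For $\mu\in\cM_d$ and $\tau>0$, let $\mu_\tau\in\cM_d$ be the average of $\mu$ and its image under $x\mapsto-\tau x$. If $\mu$ is symmetric, then $\mu_1=\mu$. With independent points $X_i$ of law $\mu$, we define
$$
Q_m^{\mu,\tau}=\{y\in\RR^d:-1/\tau\leq\langle X_i,y\rangle\leq1\text{ for }i=1,\ldots,m\}.
$$

\begin{corollary}\label{cor:mixture}
Let $d\geq1$, $n\geq d+1$, $\mu\in\cM_d$ and $\tau>0$. Then, for $0\leq\ell\leq d-1$,
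$$
\bE f_\ell(K_n^{\mu_\tau})=p_{n,d}\,\bE f_\ell(Z_{n,d})+\sum_{m>d}\bP(M=m)\,\bE f_\ell(Q_m^{\mu,\tau}).
$$
\end{corollary}
\begin{proof}
Theorem \ref{thm:identity} applies almost surely to $X_1,\ldots,X_n$. Divide by $2^n$ and take expectations. By \eqref{eq:small} and \eqref{eq:ZM}, the sets $I$ with $|I|\leq d$ contribute $p_{n,d}\,\bE f_\ell(Z_{n,d})$.
\end{proof}

\subsection{The optimal lower bound}

To show that our bound cannot be improved, we need to raise the dimension of a given example. For $\mu\in\cM_d$ and $m\geq d$ put
$$
\Phi_m^{\mu,\tau}(z)=\sum_{j=0}^d\bE f_{d-j}(Q_m^{\mu,\tau})\,z^j.
$$
The following construction uses widely separated scales. Their effect on planar convex hulls was studied in \cite{AFGP}.

\begin{lemma}\label{lem:prism}
Let $1\leq b\leq d\leq n$, $\nu\in\cM_b$ and $\tau,\eta>0$. There exists $\mu\in\cM_d$ such that, for $d\leq m\leq n$, all coefficients of
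$$
\Phi_m^{\mu,\tau}(z)-(1+2z)^{d-b}\,\Phi_{m-d+b}^{\nu,\tau}(z)
$$
have absolute value at most $\eta$.
\end{lemma}
\begin{proof}
By iteration it suffices to treat $b=d-1$. Let $Y_i$ have law $\nu$ and let $\xi_i$ be uniform on $[0,1]$, all independent. For $a>0$ the law $\mu$ of $X_i=(Y_i,\exp(a\xi_i))$ belongs to $\cM_d$. Fix $m$, and let $\xi_q$ be the largest of $\xi_1,\ldots,\xi_m$. On $\RR^d$ we keep the vector $y$ of the first $d-1$ coordinates and replace the last coordinate by $s=\langle X_q,\cdot\,\rangle$. For $i\neq q$ the form $\langle X_i,\cdot\,\rangle$ becomes
$$
\langle Y_i,y\rangle+\exp(a(\xi_i-\xi_q))\,(s-\langle Y_q,y\rangle).
$$
As $a\to\infty$, the system defining $Q_m^{\mu,\tau}$ therefore converges almost surely to
$$
-1/\tau\leq s\leq1,\qquad-1/\tau\leq\langle Y_i,y\rangle\leq1\quad(i\neq q).
$$
This system defines a bounded prism, at each point of which at most $d$ inequalities are tight. Its combinatorial type is thus stable under small perturbations. Since $q$ is independent of the $Y_i$, the base of the prism has the law of $Q_{m-1}^{\nu,\tau}$. Forming a prism multiplies the face polynomial by $1+2z$, and bounded convergence completes the proof.
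\end{proof}

For $n\geq d+1$ and $1\leq j\leq d$ we define, using \eqref{eq:ZM} for the second equality,
\begin{equation}\label{eq:L}
L_j(n,d)=2^j\,\bE\binom{\min(M,d)}{j}=p_{n,d}\,\bE f_{d-j}(Z_{n,d})+(1-p_{n,d})\,2^j\binom dj.
\end{equation}

\begin{theorem}\label{thm:symmetric}
Let $d\geq1$, $n\geq d+1$ and $1\leq j\leq d$. In the setting of Theorem \ref{thm:identity} with $\tau=1$,
\begin{equation}\label{eq:signs}
2^{-n}\sum_\sigma f_{d-j}(K_\sigma)\geq L_j(n,d).
\end{equation}
Moreover,
$$
\inf\{\bE f_{d-j}(K_n^\mu):\mu\in\cM_d\text{ symmetric}\}=L_j(n,d).
$$
\end{theorem}
\begin{proof}
Stanley \cite{Sta} proved that the $h$-vector of a centrally symmetric simplicial $d$-polytope satisfies $h_i\geq\binom di$ for all $i$. Hence $f_{j-1}=\sum_{i\leq j}\binom{d-i}{j-i}h_i\geq2^j\binom dj$. For $\tau=1$ and $|I|>d$, the polytope $Q_I$ is simple and centrally symmetric, so $f_{d-j}(Q_I)\geq2^j\binom dj$ by polarity. Together with Theorem \ref{thm:identity} and \eqref{eq:small}, this gives \eqref{eq:signs}. Taking expectations shows that the infimum is at least $L_j(n,d)$.

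For the converse, apply Lemma \ref{lem:prism} with $b=1$ and $\tau=1$. Here $\Phi_m^{\nu,1}(z)=1+2z$, so $\bE f_{d-j}(Q_m^{\mu,1})$ can be made arbitrarily close to $2^j\binom dj$ for all $d\leq m\leq n$. Now apply Corollary \ref{cor:mixture} to the symmetric measure $\mu_1$.
\end{proof}

\begin{remark}
By \eqref{eq:polar}, Theorem \ref{thm:symmetric} gives the sharp lower bound for each expected face number of the convex hull of a symmetric sample. For example, $L_1(d+2,d)=d+2-2^{1-d}$. Thus $d+2$ independent points with a symmetric law in $\cM_d$ have a simplex as their convex hull with probability at most $2^{1-d}$, and this constant is optimal.
\end{remark}

\section{Sharp inequalities in the isotropic case}\label{sec:iso}

\subsection{The $f$-vectors of typical and weighted typical faces}

The upper bound in our main theorem requires a monotonicity property of the array $A$. We write $(m)_j=m(m-1)\cdots(m-j+1)$.

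\begin{lemma}\label{lem:A}
For $m\geq j\geq0$ one has $0<A[m,j]/(m)_j\leq A[m+2,j]/(m+2)_j$.
\end{lemma}
\begin{proof}
We start from an integral representation of the kind used in \cite{K23}, and include its proof. With $g_r(x)=(\pi/2+\mathrm{i}x)^r/r!$ for $r\geq0$ and $g_r=0$ for $r<0$,
\begin{equation}\label{eq:intA}
A[m,j]=\frac{m!}{\pi}\int_\RR\frac{g_{m-j}(x)}{(\cosh x)^{m+1}}\,\dint x.
\end{equation}
For $m=0,1$ this follows by expanding the classical Fourier integrals
$$
\frac1\pi\int_\RR\frac{\exp(s(\pi/2+\mathrm{i}x))}{\cosh x}\,\dint x=1+\tanh\frac{\pi s}{2},\quad
\frac1\pi\int_\RR\frac{\exp(s(\pi/2+\mathrm{i}x))}{(\cosh x)^2}\,\dint x=s+s\coth\frac{\pi s}{2}
$$
in powers of $s$. Moreover, $g_r''=-g_{r-2}$ and
$$
(m+1)(m+2)\cosh^{-m-3}=(m+1)^2\cosh^{-m-1}-(\cosh^{-m-1})''.
$$
Two integrations by parts therefore show that the right-hand side of \eqref{eq:intA} satisfies \eqref{eq:recA}. This proves \eqref{eq:intA}.

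For $j=-1$ the integrand is a multiple of $(z/\sin z)^{m+1}$ with $z=\pi/2+\mathrm{i}x$. Shifting the contour to the imaginary axis and rescaling, we get
$$
(m+1)^2A[m,-1]=\frac1\pi\int_\RR\varphi\Big(\frac{y}{m+1}\Big)^{m+1}\dint y,\qquad\varphi(y)=\frac{y}{\sinh y}.
$$
Since $\log\varphi$ is concave and vanishes at $0$, this expression increases with $m$.

We now let $m$ run through one parity class and argue by induction on $j$ in steps of two. Recall that if the quotients of the terms of two positive series are non-decreasing, then so are the quotients of their partial sums. The case $j=0$ is trivial. For $j=1$, the quotient of the increments of $A[m,1]$ and $m$ is $\frac12(m+1)^2A[m,-1]$ by \eqref{eq:recA}, and this increases with $m$. For even $m$ both sequences start at $0$. For odd $m$ the initial quotient $A[1,1]=2/\pi$ is smaller than the first quotient of increments, which is $\pi/3$. This settles $j=1$.

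For $j\geq2$ both sequences vanish at $m=j-2$ and $m=j-1$, and for $m\geq j-2$ we have
$$
\frac{A[m+2,j]-A[m,j]}{(m+2)_j-(m)_j}=\frac{(m+1)^2}{j(2m+3-j)}\cdot\frac{A[m,j-2]}{(m)_{j-2}}.
$$
The derivative of the first factor has the sign of $m+2-j\geq0$. The second factor is positive and non-decreasing by the induction hypothesis. This completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $2\leq k\leq d$, $0\leq\ell\leq k-1$ and $n\geq d+2$, and suppose that $T_{n,d}$ is isotropic. Then
$$
1<\frac{\bE f_\ell(W_{n,d}^{(k)})}{\bE f_\ell(Z_{n,d}^{(k)})}<\Big(\frac\pi2\Big)^{k-\ell}\frac{\ell!}{k!}\,A[k,k-\ell].
$$
The quotient equals $1$ for $n=d+1$ and converges to the upper bound as $n\to\infty$.
\end{theorem}
\begin{proof}
By \eqref{eq:reduction} we may assume that $k=d$. Put $j=d-\ell$. For $n=d+1$ all cells are simplices, so the quotient is $1$. Let $n\geq d+2$.

\textit{Lower bound.} We have $p_{n,d}<1$, because $\bP(M=d+2)>0$. Since $d\geq2$, also $\bP(M=d-2)>0$, and so $\bE f_{d-j}(Z_{n,d})<2^j\binom dj$ by \eqref{eq:ZM}. Theorem \ref{thm:symmetric} and \eqref{eq:L} now yield
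\begin{equation}\label{eq:strict}
\bE f_{d-j}(W_{n,d})\geq L_j(n,d)>\bE f_{d-j}(Z_{n,d}).
\end{equation}

\textit{Upper bound.} For $0\leq m\leq d$ with $m\equiv d$ put
$$
a_m=\frac{\pi^j}{j!}A[m,j],\qquad c_m=2^j\binom mj,\qquad\beta_m=\frac{n!}{\pi^n}B\{n,m\}.
$$
The first of the $\beta_m$ (with $m=0$ or $m=1$) equals $1$, and the sequence decreases by \eqref{eq:recB}. Hence there is a random variable $D$ on this set of indices with $\bP(D\geq m)=\beta_m$. Let $M'$ have the law of $M$ conditioned on $M\leq d$. Then \eqref{eq:KT} and \eqref{eq:ZM} read
$$
\bE f_{d-j}(W_{n,d})=\bE a_D,\qquad\bE f_{d-j}(Z_{n,d})=\bE c_{M'}.
$$
To compare $D$ and $M'$, let $m\geq2$. By \eqref{eq:recB},
\begin{equation}\label{eq:hazard}
\frac{\beta_{m-2}}{\beta_m}=1+\frac{(m-1)^2\,\bE\Theta^2}{(n-m+1)(n-m+2)},
\end{equation}
where $\Theta$ has density proportional to $(\sin x)^{m-1}x^{n-m}$ on $[0,\pi]$. This density is a function symmetric about $\pi/2$ multiplied by an increasing one. Therefore $\bE\Theta\geq\pi/2$ and $\bE\Theta^2\geq\pi^2/4>m/(m-1)$. It follows that
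$$
\frac{\bP(D\geq m-2)}{\bP(D\geq m)}>1+\frac{\binom{n}{m-2}}{\binom nm}=1+\frac{\bP(M'=m-2)}{\bP(M'=m)}\geq\frac{\bP(M'\geq m-2)}{\bP(M'\geq m)}.
$$
Multiplying these inequalities gives $\bP(D\geq m)<\bP(M'\geq m)$ for all indices $m\geq2$. As $c_m$ is non-decreasing and $c_d>c_{d-2}$, we obtain $\bE c_D<\bE c_{M'}$. By Lemma \ref{lem:A} we have $a_m\leq(a_d/c_d)c_m$ for every index $m$, both sides being zero if $m<j$. Hence
$$
\bE a_D\leq\frac{a_d}{c_d}\,\bE c_D<\frac{a_d}{c_d}\,\bE c_{M'},
$$
and $a_d/c_d$ is the constant in the statement. Finally, \eqref{eq:hazard} shows that $\beta_d\to1$ as $n\to\infty$. Thus $D$ and $M'$ both converge to $d$ in probability, and the quotient tends to $a_d/c_d$.
\end{proof}

\subsection{Faces weighted by their skeleta}

For a spherical polytope $P$, let $\Lambda_r(P)$ be the $\cH^r$-measure of the union of its $r$-faces. These functionals interpolate between the vertex number and the volume. Euclidean faces weighted by them were considered in \cite{Sch10}, and their covariances for the typical spherical cell were computed in \cite{HS}. Because \eqref{eq:signs} is a deterministic inequality, it covers all these weights. The case $r=k$ of the next result is \eqref{eq:strict}.

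\begin{theorem}\label{thm:weights}
Under the assumptions of Theorem \ref{thm:main}, write $Z=Z_{n,d}^{(k)}$. Then, for $0\leq r\leq k$,
$$
\frac{\bE[f_\ell(Z)\Lambda_r(Z)]}{\bE\Lambda_r(Z)}\geq L_{k-\ell}(n-d+k,k)>\bE f_\ell(Z).
$$
In particular, $f_\ell(Z)$ and $\Lambda_r(Z)$ have strictly positive covariance.
\end{theorem}
\begin{proof}
Again we may assume that $k=d$. The second inequality is part of \eqref{eq:strict}. With $c=d-r$ we have, for measurable $h\geq0$,
$$
C(n,d)\,\bE[h(Z)\Lambda_r(Z)]=\binom nc\,\bE\int_{S_1\cap\ldots\cap S_c}\ \sum_{P\in T_{n,d},\ v\in P}h(P)\,\cH^r(\dint v).
$$
Fix $S_1,\ldots,S_c$ in general position and a point $v$ in their intersection. Almost surely, exactly $2^c$ cells contain $v$. Comparing $h=f_\ell$ with $h=1$, we see that it suffices to bound the expected average of $f_\ell$ over these cells from below by $L_{d-\ell}(n,d)$.

By isotropy we may take $v=e$. Then $S_i$ has a normal vector $(u_i,0)$ for $i\leq c$, and a normal vector $(-X_i,1)$ for $i>c$, where the $X_i$ are independent and symmetric. The expected average thus equals $\bE\,2^{-n}\sum_\sigma f_\ell(P_\sigma)$, where $P_\sigma\subseteq\SS^d$ is the set on which the forms
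$$
-\sigma_i\langle u_i,y\rangle\quad(i\leq c),\qquad t-\sigma_i\langle X_i,y\rangle\quad(i>c)
$$
are non-negative. Almost surely, for each $\sigma$, any $d+1$ forms chosen from these and $t$ are linearly independent. This property and the combinatorial types of the finitely many $P_\sigma$ persist if we add $\eta t$ to the first $c$ forms, with $\eta>0$ small enough. The perturbed polytopes are the $K_\sigma$ belonging to $u_1/\eta,\ldots,u_c/\eta,X_{c+1},\ldots,X_n$ and $\tau=1$. The claim follows from \eqref{eq:signs}.
\end{proof}

\subsection{Spherical Querma\ss integrals and statistical dimension}

For a spherical polytope $P$ that is not a great subsphere, $2U_\ell(P)$ is the probability that a uniform great subsphere of codimension $\ell$ meets $P$. Let $\delta(P)$ be the statistical dimension of the cone spanned by $P$. If $\dim P=k$, then
\begin{equation}\label{eq:delta}
\delta(P)=\sum_{\ell=0}^k(\ell+1)\big(U_\ell(P)-U_{\ell+2}(P)\big)=\frac12+2\sum_{\ell=1}^kU_\ell(P),
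\end{equation}
see \cite[Sections 5.3 and 5.5]{KT}. The comparison of Querma\ss integrals in \cite[Proposition 5.7]{KT} was conditional on that of face numbers. It now holds unconditionally.

\begin{corollary}
Let $2\leq k\leq d$, $1\leq\ell\leq k$ and $n\geq d+1$, and suppose that $T_{n,d}$ is isotropic. Then
$$
\bE U_\ell(W_{n,d}^{(k)})>\bE U_\ell(Z_{n,d}^{(k)})\qquad\text{and}\qquad\bE\delta(W_{n,d}^{(k)})>\bE\delta(Z_{n,d}^{(k)}).
$$
\end{corollary}
\begin{proof}
Assume that $k=d$. The Efron-type identity \cite[Theorem 5.5]{KT} is the first equality in
$$
2\bE U_\ell(W_{n,d})=\frac{\bE f_{d-\ell}(W_{n+\ell,d})}{\binom{n+\ell}{\ell}}>\frac{2^\ell C(n,d-\ell)}{C(n+\ell,d)}\geq\frac{C(n,d-\ell)}{C(n,d)}=2\bE U_\ell(Z_{n,d}),
$$
and \cite[Corollary 5.6]{KT} is the last. The strict inequality follows from Theorem \ref{thm:main} and \eqref{eq:CE}. The other one holds because an additional hypersphere at most doubles the number of cells. The second assertion follows from \eqref{eq:delta}.
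\end{proof}

\section{General directional distributions}\label{sec:general}

In this section $k=d$ and $\kappa$ is arbitrary. Recall that $\bE f_\ell(Z_{n,d})$ does not depend on $\kappa$.

\subsection{Counterexamples in fixed dimension}

We first reduce the problem to the cell containing the north pole.

\begin{lemma}\label{lem:transfer}
Let $n\geq d+1$. For every $\kappa$, the expected $f$-vector of $W_{n,d}$ is a mixture of expected $f$-vectors of cells $K_n^\mu$ with $\mu\in\cM_d$. Conversely, for every $\mu\in\cM_d$, the expected $f$-vector of $K_n^\mu$ is a limit of expected $f$-vectors of $W_{n,d}$ along a sequence of directional distributions.
\end{lemma}
\begin{proof}
The cell $W_{n,d}$ is the one containing an independent uniform point. Conditioning on this point and rotating it to $e$ proves the first claim. For the second, let the $X_i$ have law $\mu$ and consider the tessellation generated by the hyperplanes $(-\eta X_i,1)^\perp$. Its two cells $\pm K(\eta X_1,\ldots,\eta X_n)$ have the same $f$-vector as $K_n^\mu$. As $\eta\downarrow0$, their union contains the uniform point with probability tending to one. Face numbers are bounded for fixed $n$, so the claim follows.
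\end{proof}

By Corollary \ref{cor:mixture}, we need polytopes $Q_m^{\mu,\tau}$ with fewer faces than a cube. We place the sample near a small number of rays, as is customary in constructions with few $(\leq k)$-facets \cite{AGOR}. The directions of the rays form a configuration going back to Gale \cite{Gale}.

\begin{lemma}\label{lem:rays}
Let $n\geq b\geq1$, $s\geq0$, $N=b+1+2s$ and $\eta>0$. There exist $\nu\in\cM_b$ and $\tau>0$ such that, for $b\leq m\leq n$ and $0\leq i\leq b$,
$$
\bE f_{b-i}(Q_m^{\nu,\tau})\leq\binom Ni+2^N\mathrm{e}^{-m(s+1)/N}\,2^i\binom mi+\eta.
$$
\end{lemma}
\begin{proof}
Put $w_a=(-1)^a(1,a,\ldots,a^{b-1})$ for $a=1,\ldots,N$. Any $b+1$ of the vectors $(1,a,\ldots,a^{b-1})$ span $\RR^b$, and the coefficients of their linear dependence strictly alternate in sign. Hence $0$ is an interior point of $\conv\{w_{a_0},\ldots,w_{a_b}\}$ whenever $a_0<\ldots<a_b$ alternate in parity. Deleting one term of a sequence removes at most two changes of parity. After at most $s$ deletions from $1,\ldots,N$, at least $N-1-2s=b$ changes remain. Therefore any $N-s$ of the $w_a$ contain $0$ in the interior of their convex hull. Choose $\tau>0$ so small that each of these interiors contains all points $-2\tau w_a$.

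Let $Y_1,Y_2,\ldots$ be independent copies of $\varrho w_\alpha$, where $\varrho$ and $\alpha$ are independent and uniform on $[1,2]$ and $\{1,\ldots,N\}$, respectively. The probability that $Y_1,\ldots,Y_m$ miss more than $s$ of the $N$ rays is at most
$$
\binom{N}{s+1}\Big(1-\frac{s+1}{N}\Big)^m\leq2^N\mathrm{e}^{-m(s+1)/N}.
$$
On the complementary event, consider the outermost sample point on each occupied ray. Almost surely, all other $Y_l$ and all $-\tau Y_l$, $l\leq m$, lie in the interior of the convex hull of these at most $N$ points. This property persists under small perturbations.

Let $\nu\in\cM_b$ be the law of $Y_1+\zeta G$, where $G$ is an independent standard Gaussian vector. By polarity, the probability that $Q_m^{\nu,\tau}$ has more than $N$ facets is at most $2^N\mathrm{e}^{-m(s+1)/N}+o(1)$ as $\zeta\downarrow0$. A simple polytope with at most $N$ facets has at most $\binom Ni$ faces of codimension $i$, and $Q_m^{\nu,\tau}$ never has more than $2^i\binom mi$ of them. It remains to take $\zeta$ small.
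\end{proof}

\begin{theorem}\label{thm:fixed}
Let $d\geq2$ and $0\leq\ell\leq d-1$. Then
$$
\lim_{n\to\infty}\inf_\kappa\bE f_\ell(W_{n,d})=\binom{d+1}{\ell+1}<2^{d-\ell}\binom d\ell=\lim_{n\to\infty}\bE f_\ell(Z_{n,d}).
$$
If $d=2$, then $\inf_\kappa\bE f_\ell(W_{n,2})<\bE f_\ell(Z_{n,2})$ for every $n\geq4$.
\end{theorem}
\begin{proof}
Put $j=d-\ell$. The limit on the right follows from \eqref{eq:ZM}, and the strict inequality compares a simplex with a cube. Every $d$-polytope has at least $\binom{d+1}{j}$ faces of codimension $j$. Conversely, Lemma \ref{lem:transfer}, Corollary \ref{cor:mixture} and Lemma \ref{lem:rays} with $b=d$, $s=0$ give
$$
\inf_\kappa\bE f_{d-j}(W_{n,d})\leq\binom{d+1}{j}+p_{n,d}\,2^j\binom dj+2^{d+1+j}\binom nj\bE\,\mathrm{e}^{-M/(d+1)}.
$$
The last two terms tend to zero, since $p_{n,d}\to0$ and $\bE\theta^M\leq2((1+\theta)/2)^n$ for $\theta>0$.

For $d=2$ we use a three-armed configuration of the kind familiar from Sylvester's four point problem and rectilinear crossing numbers, see \cite{SchWi}. Take three rays from the origin at mutual angles $2\pi/3$. On each, bend the segment between the distances $1$ and $2$ very slightly into a circular arc. Let $\mu\in\cM_2$ be uniform on the union of these three congruent arcs.

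A line through two points of the same arc separates the other two arcs. A line through points of two different arcs has exactly the outer parts of these two arcs on one side. Let $V_1,V_2$ be independent and uniform on $[0,1]$. Then the line through two random points has on one side a mass $T$ that is distributed as $(1+|V_1-V_2|)/3$ with probability $1/3$, and as $(V_1+V_2)/3$ with probability $2/3$. Counting the edges of the convex hull and using \eqref{eq:polar}, we obtain
\begin{align*}
\bE f_\ell(K_n^\mu)&=\binom n2\bE\big[T^{n-2}+(1-T)^{n-2}\big]\\
&=n\big((\tfrac23)^{n-1}-(\tfrac13)^{n-1}\big)+3\big(1-(\tfrac23)^n-(\tfrac13)^n\big)\\
&=3+(n-2)(\tfrac23)^{n-1}-(n+1)(\tfrac13)^{n-1}.
\end{align*}
On the other hand, $\bE f_\ell(Z_{n,2})=4n(n-1)/(n^2-n+2)$ increases with $n$. For $n=4$ the two values are $92/27<24/7$. For $n\geq5$ the first is less than $3+16/27$, and the second is at least $3+7/11$, which is larger. Lemma \ref{lem:transfer} completes the proof.
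\end{proof}

\subsection{The threshold in high dimensions}

Finally, we determine how large $n$ must be for \eqref{eq:question} to fail by more than a vanishing relative error.

\begin{theorem}\label{thm:threshold}
Let $0<\varepsilon<1$.
\begin{itemize}
\item[\textup{(a)}] If $d+1\leq n\leq(2-\varepsilon)d$, then for every $\kappa$ and all $0\leq\ell\leq d-1$,
$$
\bE f_\ell(W_{n,d})\geq\big(1-\mathrm{e}^{-\varepsilon^2d/4}\big)\,\bE f_\ell(Z_{n,d}).
$$
\item[\textup{(b)}] There is $d_0=d_0(\varepsilon)$ with the following property. If $d\geq d_0$ and $n\geq(2+\varepsilon)d$, then there exists $\kappa$ such that, for all $0\leq\ell\leq d-1$,
$$
\bE f_\ell(W_{n,d})\leq\mathrm{e}^{-\varepsilon^2(d-\ell)/10^4}\,\bE f_\ell(Z_{n,d}).
$$
\end{itemize}
\end{theorem}
\begin{proof}
Put $j=d-\ell$.

(a) We use \cite[Theorem 9]{Ler}, which is based on the inequality of \cite{WW}. It states that, for $n$ independent points with a law in $\cM_d$, the probability that $j$ specified points do not span a face of the convex hull is at most
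$$
2^{-(n-j-1)}\sum_{i=0}^{n-d-2}\binom{n-j-1}{i}=1-2^{j-n}C(n-j,d-j).
$$
By \eqref{eq:polar}, \eqref{eq:CE} and Lemma \ref{lem:transfer}, this gives $\bE f_\ell(W_{n,d})\geq p_{n,d}\,\bE f_\ell(Z_{n,d})$. Now $1-p_{n,d}$ is the probability of more than $d$ heads in $n-1$ fair coin tosses. By Hoeffding's inequality it is at most $\mathrm{e}^{-\varepsilon^2d/4}$.

(b) We use Lemma \ref{lem:rays} in a small proportion of the coordinates and Lemma \ref{lem:prism} in the others. Put
$$
\gamma=\varepsilon^2/96,\qquad h=\lfloor\gamma d/100\rfloor,\qquad b=10h,\qquad s=h-1,\qquad N=12h-1.
$$
Below, $d$ is assumed to be large in terms of $\varepsilon$ only.

\textit{Step 1: The example in $\RR^b$.} For $m\geq b$, the quotient $\binom mi/\binom bi=\prod_{a<i}\frac{m-a}{b-a}$ has non-decreasing factors, all at least $1$. It is therefore at most $\binom mb^{i/b}$. Since $\binom{12h}{10h}\leq(6^6/5^5)^{2h}\leq(7/4)^b$, we get
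$$
\binom Ni\leq\Big(\frac74\Big)^i\binom bi.
$$
Moreover, $N\leq2b$, $(s+1)/N>1/12$ and $\binom mb\leq(\mathrm{e}x)^b$ with $x=m/b$. Using $x\mathrm{e}^{-x/24}\leq24/\mathrm{e}$, we obtain
$$
2^N\mathrm{e}^{-m(s+1)/N}\binom mi\leq\big(4\mathrm{e}x\,\mathrm{e}^{-x/12}\big)^b\binom bi\leq96^b\,\mathrm{e}^{-m/24}\binom bi.
$$
Up to an arbitrarily small error, Lemma \ref{lem:rays} thus provides $\nu$ and $\tau$ such that, for $b\leq m\leq n$, the coefficients of $\Phi_m^{\nu,\tau}(z)$ are bounded by those of
$$
(1+\tfrac74z)^b+96^b\,\mathrm{e}^{-m/24}(1+2z)^b.
$$

\textit{Step 2: The weighted cell.} By Maclaurin's inequality, the coefficient of $z^j$ in the polynomial $(1+2z)^{d-b}(1+\frac74z)^b$ is at most $2^j\binom dj(1-\frac{b}{8d})^j$. We now apply Lemma \ref{lem:prism}, Corollary \ref{cor:mixture} and Lemma \ref{lem:transfer}, and bound $\bE f_{d-j}(Z_{n,d})$ by $2^j\binom dj$. For every $\eta>0$ this gives a directional distribution $\kappa$ such that, for all $1\leq j\leq d$,
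\begin{equation}\label{eq:Wupper}
\frac{\bE f_{d-j}(W_{n,d})}{2^j\binom dj}\leq\Big(1-\frac{b}{8d}\Big)^j+96^b\,\bE\,\mathrm{e}^{-\max(M-d,0)/24}+\eta.
\end{equation}
Since $n/2-(1+\varepsilon/4)d\geq\varepsilon n/12$, Hoeffding's inequality yields
$$
\bE\,\mathrm{e}^{-\max(M-d,0)/24}\leq\bP\big(M\leq(1+\varepsilon/4)d\big)+\mathrm{e}^{-\varepsilon d/96}\leq2\mathrm{e}^{-\varepsilon^2n/72}+\mathrm{e}^{-\varepsilon d/96}\leq3\mathrm{e}^{-\gamma d}.
$$
Also, $96^b\leq\mathrm{e}^{\gamma d/2}$ and $b/(8d)\geq\gamma/90$. With $\eta=\mathrm{e}^{-\gamma d/2}$, the right-hand side of \eqref{eq:Wupper} is therefore at most
\begin{equation}\label{eq:Wfinal}
\mathrm{e}^{-\gamma j/90}+4\mathrm{e}^{-\gamma d/2}\leq\mathrm{e}^{-\gamma j/90}\big(1+4\mathrm{e}^{-\gamma d/4}\big)\leq\mathrm{e}^{-\gamma j/95}.
\end{equation}

\textit{Step 3: The typical cell.} Let $M'$ have the law of $M$ conditioned on $M\leq d$. For $2\leq m\leq d$ we have $\binom n{m-2}/\binom nm\leq\theta$, where $\theta=(1+\varepsilon)^{-2}$. Hence $\bP(M'=d)\geq1-\theta$ and $\bE(d-M')\leq C_1$, with $C_1$ depending only on $\varepsilon$. The union bound for a random $j$-subset of $\{1,\ldots,d\}$ gives $\binom mj/\binom dj\geq1-j(d-m)/d$. By \eqref{eq:ZM},
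\begin{equation}\label{eq:Zlower}
\frac{\bE f_{d-j}(Z_{n,d})}{2^j\binom dj}\geq\max\Big(1-\theta,\ 1-\frac{C_1j}{d}\Big)\geq\mathrm{e}^{-C_2j/d},
\end{equation}
where $C_2$ depends only on $\varepsilon$. For large $d$, the quotient of the bounds \eqref{eq:Wfinal} and \eqref{eq:Zlower} is at most $\mathrm{e}^{-\gamma j/100}$. This proves (b).
\end{proof}

\begin{remark}
We do not know whether, for large $d$, the factor $1-\mathrm{e}^{-\varepsilon^2d/4}$ in part (a) can be replaced by $1$. In the isotropic case we have not decided whether the quotient in Theorem \ref{thm:main} is monotone in $n$.
\end{remark}

\begin{thebibliography}{30}\small

\bibitem{AGOR}
Aichholzer, O., Garc\'ia, J., Orden, D. and Ramos, P.: New results on lower bounds for the number of $(\leq k)$-facets. arXiv: 0801.1036.

\bibitem{AFGP}
Aldous, D.J., Fristedt, B., Griffin, P.S. and Pruitt, W.E.: The number of extreme points in the convex hull of a random sample. J. Appl. Probab. \textbf{28}, 287--304 (1991).

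\bibitem{BHRS}
B\'ar\'any, I., Hug, D., Reitzner, M. and Schneider, R.: Random points in halfspheres. Random Structures Algorithms \textbf{50}, 3--22 (2017).

\bibitem{BL}
B\'ar\'any, I. and Lov\'asz, L.: Borsuk's theorem and the number of facets of centrally symmetric polytopes. Acta Math. Acad. Sci. Hungar. \textbf{40}, 323--329 (1982).

\bibitem{CE}
Cover, T.M. and Efron, B.: Geometrical probability and random points on a hypersphere. Ann. Math. Stat. \textbf{38}, 213--220 (1967).

\bibitem{Gale}
Gale, D.: Neighboring vertices on a convex polyhedron. In: {\em Linear Inequalities and Related Systems}, 255--263. Princeton University Press (1956).

\bibitem{GKT}
Gusakova, A., Kabluchko, Z. and Th\"ale, C.: Poisson hyperplanes in constant curvature spaces. arXiv: 2611.37145.

\bibitem{HS}
Hug, D. and Schneider, R.: Random conical tessellations. Discrete Comput. Geom. \textbf{56}, 395--426 (2016).

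\bibitem{K20}
Kabluchko, Z.: Expected $f$-vector of the Poisson zero polytope and random convex hulls in the half-sphere. arXiv: 1901.10528.

\bibitem{K23}
Kabluchko, Z.: Face numbers of high-dimensional Poisson zero cells. Proc. Amer. Math. Soc. \textbf{151}, 401--415 (2023).

\bibitem{KMTT}
Kabluchko, Z., Marynych, A., Temesvari, D. and Th\"ale, C.: Cones generated by random points on half-spheres and convex hulls of Poisson point processes. Probab. Theory Related Fields \textbf{175}, 1021--1061 (2019).

\bibitem{KT}
Kabluchko, Z. and Th\"ale, C.: Faces in random great hypersphere tessellations. arXiv: 2005.01055.

\bibitem{Ler}
Leroux, B.: The minimum neighborliness of a random polytope. arXiv: 2307.05817.

\bibitem{Rei}
Reisner, S.: Random polytopes and the volume-product of symmetric convex bodies. Math. Scand. \textbf{57}, 386--392 (1985).

\bibitem{SchWi}
Scheinerman, E.R. and Wilf, H.S.: The rectilinear crossing number of a complete graph and Sylvester's ``four point problem'' of geometric probability. Amer. Math. Monthly \textbf{101}, 939--943 (1994).

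\bibitem{Sch09}
Schneider, R.: Weighted faces of Poisson hyperplane tessellations. Adv. in Appl. Probab. \textbf{41}, 682--694 (2009).

\bibitem{Sch10}
Schneider, R.: Vertex numbers of weighted faces in Poisson hyperplane mosaics. Discrete Comput. Geom. \textbf{44}, 599--607 (2010).

\bibitem{Sta}
Stanley, R.P.: On the number of faces of centrally-symmetric simplicial polytopes. Graphs Combin. \textbf{3}, 55--66 (1987).

\bibitem{WW}
Wagner, U. and Welzl, E.: A continuous analogue of the upper bound theorem. Discrete Comput. Geom. \textbf{26}, 205--219 (2001).

\end{thebibliography}
\end{document}
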